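\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bx}{\mathbb{X}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fx}{\mathfrak{X}}
\newcommand{\Db}{\bar{D}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\baselineskip=15.5pt
\title[A cancellation-free Blattner formula]{A cancellation-free formula for the\\ $K_0$-types of the discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

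\begin{abstract}
Let $G_0$ be a connected linear semisimple Lie group with a compact Cartan subgroup, and let $K_0$ be a maximal compact subgroup. Blattner's formula expresses the multiplicity of a $K_0$-type in a discrete series representation of $G_0$ as an alternating sum over the Weyl group of $K_0$. We give a formula without signs, uniform in the root system and valid for every discrete series of every such group. It counts closed concatenations of four Lakshmibai--Seshadri paths in the dominant chamber, weighted by two non-negative integers that come from the orbits of $K_0^{\bc}$ on the flag variety. As a consequence we obtain a formula without signs for the $L_0$-types of every Borel-de Siebenthal discrete series.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group and let $G_0\subset G$ be a non-compact real form, with maximal compact subgroup $K_0$. Assume that a maximal torus $T_0\subset K_0$ is a Cartan subgroup of $G_0$. Denote by $\theta$ the complexified Cartan involution. Then $K=G^\theta$ is connected and is the complexification of $K_0$. Every discrete series representation of a connected linear semisimple group pulls back to one of such a group $G_0$.

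Let $\lambda$ be a regular weight of $T_0$, and let $\pi_\lambda$ be the discrete series with Harish-Chandra parameter $\lambda$. Let $\Delta^+$ be the positive system for which $\lambda$ is dominant. Write $\Delta_c^+,\Delta_n^+$ for its sets of compact and non-compact roots, $\rho_c,\rho_n$ for their half sums, and $\rho=\rho_c+\rho_n$. The multiplicity in $\pi_\lambda$ of the $K_0$-type $V_\mu$ with highest weight $\mu$ is given by Blattner's formula, proved by Hecht and Schmid \cite{hs}:
\begin{equation}\label{blattner}
m(\lambda,\mu)=\sum_{w\in W_K}\mathrm{sgn}(w)\,\mathcal{P}\big(w(\mu+\rho_c)-\lambda-\rho_n\big).
\end{equation}
Here $W_K$ is the Weyl group of $K$ and $\mathcal{P}$ is the partition function of $\Delta_n^+$. Because of the signs, (\ref{blattner}) does not tell whether $V_\mu$ occurs until the whole sum has been computed; see Baldoni and Vergne \cite{bv}. One would like a rule that is related to (\ref{blattner}) as the Littlewood--Richardson rule is related to Steinberg's formula.

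For the holomorphic discrete series such a rule follows from Schmid's decomposition of the symmetric algebra \cite{schmid} and Littelmann's tensor product rule \cite{li94}; see also Erickson \cite{er}. For the quaternionic and Borel-de Siebenthal discrete series, Gross and Wallach \cite{gw} and \O rsted and Wolf \cite{ow} reduce the problem to the symmetric algebra of a prehomogeneous module $\mathfrak{u}_{-1}$ of a Levi subgroup $L_0\subset K_0$. Paul, Raghavan and Sankaran \cite{prs} used the one-dimensional constituents of this algebra, together with the path model, to exhibit infinite families of $L_0$-types. They name three obstacles to a complete description. The path model handles two of them, and the remaining one is the decomposition of $S^m(\mathfrak{u}_{-1})$. For the other discrete series, cancellation already occurs when the Borel--Weil--Bott theorem is applied.

For general $\lambda$, Paradan \cite{pa} expressed $m(\lambda,\mu)$ as an index on a reduced coadjoint orbit, and Hochs, Song and Yu \cite{hsy} extended this to tempered representations. Willenbring and Zuckerman \cite{wz} studied the positivity of (\ref{blattner}) through a generating function. Knutson \cite{kn} found positive formulae for the $K_0$-types of representations of $SL(3,\br)$. We know of no earlier formula without signs that covers all discrete series. The purpose of this paper is to give one.

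Let $\cb$ be the flag variety of $G$. Let $\Lambda\supset\Lambda^+$ be the abstract weight lattice and its set of dominant weights, and let $W$ be the Weyl group. A positive system of roots of $T_0$ determines an identification of the weights of $T_0$ with $\Lambda$. It also determines a closed $K$-orbit in $\cb$, that of the Borel subgroup with the negative roots. We use $\Delta^+$ to regard $\lambda,\mu$ as elements of $\Lambda$, and call the resulting closed orbit $Q$. We also choose a positive system for which $-\mu$ is dominant. This gives a closed orbit $Q'$ and identifies $-\mu$ with an element $\mu^*\in\Lambda^+$. Finally, the open $K$-orbit defines an action of $\theta$ on $\Lambda$, and we put $\Lambda_\theta^+=\{\kappa\in\Lambda^+\mid\theta\kappa=-\kappa\}$.

The formula has three ingredients.
\begin{itemize}
\item A concatenation $p=p_1*p_2*p_3*p_4$ of Lakshmibai--Seshadri (LS) paths of $G$ has a {\it type} $(w,u,v)\in W^3$, which records how it turns at the three junctions (Definition \ref{d:type}).
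\item For $\nu\in\Lambda$, the integer $a(\nu)\geq0$ counts certain walks starting at $Q$ in the finite set of Lusztig--Vogan parameters (Definition \ref{d:a}).
\item For $\kappa\in\Lambda_\theta^+$, the integer $c(\kappa,u,v)\geq0$ counts certain orbits of components of a variety of galleries issuing from $Q$ and $Q'$ (Definition \ref{d:c}). For a given group these integers form a finite table.
\end{itemize}
The numbers $a$ and $c$ depend on $\lambda,\mu$ only through $Q,Q'$. A path is {\it dominant} if it stays in the dominant chamber, and {\it closed} if it ends at $0$. Our main result is the following.

\begin{theorem}\label{main}
For every discrete series $\pi_\lambda$ and every $K_0$-type $V_\mu$,
\[
m(\lambda,\mu)=\sum_{\eta\in\Lambda^+}\ \sum_{\kappa\in\Lambda^+_\theta}\ \sum_{p}\ a(w^{-1}\eta)\,c(\kappa,u,v),
\]
where $p$ runs over the closed dominant concatenations of four LS-paths of shapes $\eta,\lambda,\kappa,\mu^*$, and $(w,u,v)$ is the type of $p$. Every non-zero term satisfies $\rho_n-\rho_c\leq w^{-1}\eta\leq\mu-\lambda$ in the dominance order, and $\|\kappa\|\leq\|\eta\|+\|\lambda\|+\|\mu\|$.
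\end{theorem}

Thus $V_\mu$ occurs in $\pi_\lambda$ if and only if a single path with $a\,c\neq 0$ exists. There is no hypothesis on the distance of $\lambda$ from the walls. Limits of discrete series and non-linear groups are not treated.

\begin{corollary}\label{levi}
Let $L_0\supset T_0$ be the Levi subgroup of $K_0$ defined by a set of simple roots of $\Delta_c^+$. The multiplicity, finite or infinite, of the $L_0$-type with highest weight $\xi$ in $\pi_\lambda$ is $\sum a(w^{-1}\eta)\,c(\kappa,u,v)$. The sum is over all $\mu$, all $(\eta,\kappa,p)$ as in Theorem \ref{main}, and all $L_0$-dominant LS-paths of $K$ of shape $\mu$ that end at $\xi$.
\end{corollary}

The corollary applies to every Borel-de Siebenthal discrete series and the subgroup $L_0$ of \cite{prs}. It needs neither the tube type hypothesis nor a relative invariant.

The idea of the proof is to work with the Demazure operators of $G$ rather than those of $K$. Let $\Db_w$ be the operators which produce the Demazure atoms $A_\nu$ of $G$, and let $\langle f\rangle$ be the constant term of $f\prod_{\alpha>0}(1-e^\alpha)$; see \S\ref{s:paths}. We write $\chi(Y,\xi)^K$ for the multiplicity of the trivial representation in an equivariant Euler characteristic. Theorem \ref{main} rests on two expansions.

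\begin{proposition}\label{atoms}
Let $\Phi=e^{\rho_n-\rho_c}\prod_{\beta\in\Delta_n^+}(1+e^\beta+e^{2\beta}+\cdots)$. Then $\Phi=\sum_{\nu\in\Lambda}a(\nu)A_\nu$, each monomial occurring in finitely many terms.
\end{proposition}

\begin{theorem}\label{pairing}
For any two closed $K$-orbits $Q,Q'\subset\cb$ and all $f,g\in\bz[\Lambda]$,
\[
\chi(Q\times Q',f\boxtimes g)^K=\sum_{\kappa,u,v}c(\kappa,u,v)\,\big\langle f\cdot\Db_u(e^\kappa\Db_vg)\big\rangle .
\]
Here $\kappa\in\Lambda_\theta^+$, $u\in W$, and $v$ is the shortest element of its coset $W_\kappa v$, where $W_\kappa$ is the stabilizer of $\kappa$. Only finitely many terms are non-zero.
\end{theorem}

Proposition \ref{atoms} is proved by letting the $0$-Hecke algebra act on sheaves of square integrable forms on $K$-orbits. This action is a degenerate form of that of Lusztig and Vogan \cite{lv}. The proof of Theorem \ref{pairing} is the main step. It filters the functions on the symmetric space by their growth along the wonderful compactification \cite{dp}. The use of the boundary to pass from $K$-orbit closures to Schubert varieties is an idea of Brion \cite{br}. The combinatorics of \S\ref{s:paths} builds on the formula of Pittie and Ram \cite{pr}, \cite{ls} and on the standard monomial theory of Lakshmibai, Littelmann and Magyar \cite{llm}. For two paths, our type is a variant of the invariant of Kushwaha, Raghavan and Viswanath \cite{krv}.

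\begin{center}{\bf List of Notations}\end{center}
\nopagebreak
\begin{tabular}{ll}
$\alpha_i,s_i,w_0$ & simple roots, simple reflections, longest element of $W$.\\
$W_\eta,w_\eta$ & stabilizer of a dominant $\eta$, and its longest element.\\
$W^\eta,{}^\eta W$ & shortest representatives of $W/W_\eta$ and of $W_\eta\backslash W$.\\
$\cl_\eta$ & line bundle on $\cb$, ample for $\eta$ regular dominant.\\
$\pr_i:\cb\to\cb_i$ & the $\mathbb{P}^1$-fibration attached to $\alpha_i$.\\
$D_w,\Db_w,\star$ & Demazure operators, atom operators, Demazure product.\\
$E_\nu,A_\nu$ & Demazure character and Demazure atom.\\
$Y(Q,x)$ & variety of galleries of type $x$ that start in $Q$.\\
$\omega(O,\tau)$ & sheaf of square integrable $\tau$-valued top forms on an orbit $O$.\\
$L,P,P^-$ & Levi and parabolic subgroups attached to $\kappa$.\\
$\cb_L,K_L$ & the Borel subgroups contained in $P^-$, and $K\cap L$.
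\end{tabular}

\section{Demazure operators and concatenations of LS-paths}\label{s:paths}

\subsection{Demazure operators}
The characters of each Borel subgroup are identified with $\Lambda$ so that its roots are negative, and $\cl_\eta$ has fibre $\eta$. We identify $\bz[\Lambda]$ with the equivariant Grothendieck group $\mathsf{K}^G(\cb)$ by $e^\eta=[\cl_\eta]$. Put $D_i=\pr_i^*\pr_{i*}$ and $\Db_i=D_i-1$. These operators also act on $\mathsf{K}^K(\cb)$, and on $\bz[\Lambda]$ one has
\[D_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i}).\]
Products along reduced words define $D_w$ and $\Db_w$. They satisfy $D_w=\sum_{x\leq w}\Db_x$ and $D_xD_y=D_{x\star y}$.

By Weyl's formula, $\langle f\rangle=\chi(\cb,f)^G$ is the multiplicity of the trivial character in $D_{w_0}f$. The $D_i$ are self-adjoint for the form $\langle fg\rangle$. The constant term $\langle f\rangle$ also makes sense for series, such as $\Phi$, supported in finitely many translates of the cone of positive roots.

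For a simple reflection $s$, the lifting property of the Bruhat order says that
\begin{equation}\label{lifting}
z\leq s\star y\iff\min(z,sz)\leq y.
\end{equation}
By iteration, for $x,z\in W$ there is a least $y$ with $z\leq x\star y$. We denote it by $x\backslash z$. If $z=xy$ and the lengths add, then $x\backslash z=y$. M\"obius inversion in $y$ of $D_xD_y=\sum_{x\backslash z\leq y}\Db_z$ gives
\begin{equation}\label{mixed}
D_x\Db_y=\sum_{z\,:\,x\backslash z=y}\Db_z .
\end{equation}

\begin{lemma}\label{extract}
Let $\eta$ be dominant, $w,w'\in W^\eta$, and $x=w_0w_\eta w^{-1}$. For $z\in w_0W_\eta$, the coefficient of $\Db_z$ in $D_x\Db_{w'}$ is $1$ if $w'=w$ and $z=w_0w_\eta$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Write $z=w_0w_\eta v$ with $v\in W_\eta$. Then $z=x\cdot wv$ and the lengths add. So $x\backslash z=wv$, and (\ref{mixed}) applies.
\end{proof}

\subsection{The type of a concatenation}
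An LS-path $p$ of shape $\eta\in\Lambda^+$ has successive directions $\tau_1>\cdots>\tau_k$ in $W/W_\eta$. A {\it lift} of $p$ is a weakly decreasing sequence in $W$ whose cosets are $\tau_1,\ldots,\tau_k$, repetitions being allowed. Let $\phi(p)$ be the shortest element of $\tau_k$.

By Deodhar's lemma, the lifts ending at a given $y\in\tau_k$ have a least first term $\mathrm{up}(y,p)$. Likewise the lifts with first term $\leq x$, if there are any, have a greatest last term $\mathrm{dn}(x,p)$. Thus $\mathrm{up}(y,p)\leq x$ if and only if $y\leq\mathrm{dn}(x,p)$. The Pittie--Ram formula \cite{pr} is the identity of operators
\begin{equation}\label{pittieram}
D_x\,e^\eta=\sum_{p\,:\,\tau_1\leq xW_\eta}e^{p(1)}D_{\mathrm{dn}(x,p)} .
\end{equation}
For a proof that includes singular $\eta$, see Lenart and Shimozono \cite[\S3.1]{ls}; one sums their formula for $\Db_we^\eta$ over $w\leq x$.

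\begin{definition}\label{d:type}
Let $p=p_1*\cdots*p_n$, where $p_j$ is an LS-path of shape $\eta_j$. A tuple $(u_1,\ldots,u_{n-1})\in W^{n-1}$ is {\it admissible} for $p$ if the $p_j$ have lifts, with first terms $x_j$ and last terms $y_j$, such that $x_{j+1}\leq y_j\star u_j$ for all $j<n$. The {\it type} of $p$ is the admissible tuple in which $u_{n-1}$ is least possible, $u_{n-2}$ is least possible for this $u_{n-1}$, and so on.
\end{definition}

These least elements exist and are found by the following recursion. Let $z_n$ be the shortest element in the first direction of $p_n$. Given $z_{j+1}$, write
\begin{equation}\label{recursion}
\phi(p_j)\backslash z_{j+1}=v_ju_j\quad(v_j\in W_{\eta_j},\ u_j\in{}^{\eta_j}W),\qquad z_j=\mathrm{up}(\phi(p_j)v_j,p_j).
\end{equation}
Indeed, suppose that $z_{j+1}$ is the least possible $x_{j+1}$ once $u_{j+1},\ldots,u_{n-1}$ are fixed. A lift of $p_j$ ending at $\phi(p_j)v$ can be continued with link $u$ exactly when $v_ju_j\leq v\star u$. This holds for some $v\in W_{\eta_j}$ if and only if $u\geq u_j$. For $u=u_j$ it holds if and only if $v\geq v_j$. So $u_j$ is the least link and $z_j$ is then the least possible $x_j$.

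\begin{proposition}\label{paths}
Let $\eta_1,\ldots,\eta_n,\xi\in\Lambda^+$ and $u_j\in{}^{\eta_j}W$ for $j<n$. The multiplicity of the irreducible character with highest weight $\xi$ in
\[D_{w_0}e^{\eta_1}\Db_{u_1}e^{\eta_2}\cdots\Db_{u_{n-1}}e^{\eta_n}\]
is the number of dominant concatenations of LS-paths of shapes $\eta_1,\ldots,\eta_n$ which have type $(u_1,\ldots,u_{n-1})$ and end at $\xi$.
\end{proposition}
\begin{proof}
Put $f_j=e^{\eta_j}\Db_{u_j}\cdots\Db_{u_{n-1}}e^{\eta_n}\in\bz[\Lambda]$. We claim that $D_xf_j$ is the character of the set of $p_j*\cdots*p_n$ of type $(u_j,\ldots,u_{n-1})$ with $z_j\leq x$. Equivalently, $\Db_zf_j$ is the character of those with $z_j=z$. For $j=n$ this is (\ref{pittieram}). For $j<n$ apply (\ref{pittieram}), and write $\phi=\phi(p_j)$ and $\mathrm{dn}(x,p_j)=\phi v'$ with $v'\in W_{\eta_j}$. Since $u_j\in{}^{\eta_j}W$, (\ref{mixed}) gives
\[D_{\phi v'}\Db_{u_j}=\sum_{v\leq v'}D_\phi\Db_{vu_j}=\sum_{v\leq v'}\ \sum_{\phi\backslash z=vu_j}\Db_z .\]
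The condition $v\leq v'$ means that $\mathrm{up}(\phi v,p_j)\leq x$. So the claim follows from (\ref{recursion}) by descending induction. In particular $D_{w_0}f_1$ is the character of the set of all concatenations of the given type.

The root operators act on the concatenations of the given shapes. Each connected component contains one dominant path, and its character is the irreducible character whose highest weight is the end point of that path \cite{li94}, \cite{li95}. It therefore suffices to show that the root operators preserve admissibility of any given tuple.

Fix a simple root $\alpha$ with reflection $s$, and put $h(t)=\langle p(t),\alpha^\vee\rangle$. The raising operator reflects $p$ on an interval on which $h$ is non-increasing and which ends at a minimum of $h$. The lowering operator reflects $p$ on an interval on which $h$ is non-decreasing and which starts at a minimum. Subdivide $p$ at the ends of this interval and label each segment by a term of an admissible system of lifts. Consecutive labels $x,x'$ satisfy a condition $x'\leq x\star u$, with $u=e$ inside each $p_j$. Put $x^-=\min(x,sx)$ and $x^+=\max(x,sx)$. On a segment where $h$ increases, $x=x^-$. Where $h$ decreases, $x=x^+$. Where $h$ is constant, $x^-$ and $x^+$ give the same direction.

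For the raising operator, replace $x$ by $x^-$ on the interval and on the segments of slope zero that immediately follow it. The next label, if any, already equals its $x^-$. By (\ref{lifting}), $x'\leq x\star u$ implies both $x'^-\leq x\star u$ and $x'^-\leq x^-\star u$. So the new labels form an admissible system of lifts of the new path. For the lowering operator, replace $x$ by $x^+$ on the interval and on the segments of slope zero that immediately precede it, and use $x'\leq x'^+\leq x^+\star u$.
\end{proof}

\subsection{Atoms}
For $\nu=w\eta$ with $\eta\in\Lambda^+$ and $w\in W^\eta$, put $E_\nu=D_we^\eta$ and $A_\nu=\Db_we^\eta$. The $E_\nu$ form a basis of $\bz[\Lambda]$, by triangularity. The atom $A_\nu$ is the character of the LS-paths of shape $\eta$ with first direction $w$. It contains $e^\nu$, and all its weights are $\geq\nu$. The following duality is known; see \cite{vdk}, \cite{fl}.

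\begin{lemma}\label{duality}
$\langle A_\nu E_{\nu'}\rangle$ equals $1$ if $\nu'=-\nu$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $\nu=w\eta$ and $\nu'=x\zeta$, with $\eta,\zeta$ dominant, $w\in W^\eta$ and $x\in W^\zeta$. By (\ref{mixed}) the pairing is the sum of $\langle e^\zeta\Db_ze^\eta\rangle$ over the $z$ with $x^{-1}\backslash z=w$. A term with $z\notin{}^\zeta W$ vanishes, since $D_{w_0}\Db_i=0$. A closed dominant path of shapes $\zeta,\eta$ exists only if $\zeta=-w_0\eta$. It is then unique, and its type is $w_0w_\eta=w_\zeta w_0$. Finally, $x^{-1}\backslash w_\zeta w_0=xw_\zeta w_0$ is the element of $W^\eta$ that sends $\eta$ to $-\nu'$. Now apply Proposition \ref{paths}.
\end{proof}

\section{$K$-orbits on the flag variety and the numbers $a$ and $c$}\label{s:orbits}

\subsection{Galleries}
Fix a reduced word for each element of $W$. For $x=s_{i_1}\cdots s_{i_m}$ and a closed orbit $Q$, let
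\[Y(Q,x)=\{(b_0,\ldots,b_m)\in Q\times\cb^m\mid \pr_{i_k}(b_{k-1})=\pr_{i_k}(b_k),\ 1\leq k\leq m\}.\]
This is a smooth irreducible projective $K$-variety. We map it to $\cb$ by its {\it end} $b_m$. Since $K$ has finitely many orbits on $\cb$, the image has a dense orbit $O$.

\begin{lemma}\label{unirational}
Let $q$ be the projection of $\cb$ onto a partial flag variety. The fibre of $Y(Q,x)$ over a point of $q(O)$ is smooth, and its components are unirational.
\end{lemma}
\begin{proof}
Suppose that this is known for $q=\mathrm{id}$. For general $q$, let $F$ be the fibre over $y=q(b)$, where $b\in O$. The inverse image of $q(O)$ is open in $Y(Q,x)$ and equals $K\times_{K_y}F$. Hence $F$ is smooth, and its part over $O$ is dense. That part is $K_y\cdot F_b$, where $F_b$ is the fibre over $b$. Connected linear groups are rational, so the components of $F$ are unirational.

Now use induction on $m$, the case $m=0$, $q=\mathrm{id}$ being trivial. When a letter $i$ is appended, the new fibre over a point of the new dense orbit is the old fibre over a point of $\pr_i(O)$.
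\end{proof}

\subsection{The numbers $c$}\label{ss:c}
Let $A\subset G$ be a torus, maximal among those on which $\theta$ acts by inversion. Let $T\supset A$ be a maximal torus; it is $\theta$-stable. Choose a Borel subgroup $B\supset T$ such that every positive root $\alpha$ has $\theta\alpha=\alpha$ or $\theta\alpha<0$. Then $B$ lies in the open $K$-orbit. We use $B$ to identify the weights of $T$ with $\Lambda$, and this defines the action of $\theta$ on $\Lambda$.

Let $\kappa$ be dominant with $\theta\kappa=-\kappa$. Let $L\supset T$ be the Levi subgroup whose roots are orthogonal to $\kappa$. Put $P=LB$; the opposite parabolic is $P^-=\theta P$. The $K$-orbit of the base point of $G/P^-$ is open, with stabilizer $K_L=K\cap L$. We identify the set $\cb_L$ of Borel subgroups of $P^-$ with the flag variety of $L$. For $u\in W$ and $v\in{}^\kappa W$, let
\[\Gamma(\kappa,u,v)\subset Y(Q,uw_0)\times Y(Q',v^{-1}w_\kappa w_0)\]
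be the variety of pairs of galleries whose ends lie in $\cb_L$ and are opposite as flags of $L$. It may be empty. By Lemma \ref{unirational} it is smooth, with unirational components. The group $K_L$ acts on it. If $\kappa\in\Lambda_\theta^+$, then $\kappa$ is a character of $L$ which takes values $\pm1$ on $K_L$.

\begin{definition}\label{d:c}
For $\kappa\in\Lambda_\theta^+$, let $c(\kappa,u,v)$ be the number of $K_L$-orbits on the set of components of $\Gamma(\kappa,u,v)$ whose stabilizers lie in the kernel of $\kappa$.
\end{definition}

This depends on $\kappa$ only through $L$ and the sign character $\kappa|_{K_L}$. So there are finitely many such numbers for a given group.

\subsection{The numbers $a$}
A {\it parameter} is a pair $\delta=(O,\tau)$, where $O$ is a $K$-orbit in $\cb$ and $\tau$ is an irreducible $K$-equivariant local system on $O$. There are finitely many parameters, and each $\tau$ has rank one and order at most two \cite{lv}. Let $\ell$ be a fibre of $\pr_i$ that meets $O$. There are three cases.
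\begin{itemize}
\item $\ell\cap O$ is finite. Then $i$ is an {\it ascent} of $\delta$. Let $O'$ be the dense orbit in $\pr_i^{-1}\pr_i(O)$. The {\it $i$-successors} of $\delta$ are the pairs $(O',\tau')$, where $\tau'$ runs over the irreducible summands of $(\pr_i^*\pr_{i*}\tau)|_{O'}$.
\item $\ell\cap O$ is dense in $\ell$ and $\tau$ is trivial on it. Then $i$ is a {\it descent}.
\item $\ell\cap O$ is dense in $\ell$ and $\tau$ is non-trivial on it. Then $i$ is {\it neutral}.
\end{itemize}

For any equivariant local system $\tau$ on $O$, let $\omega(O,\tau)$ be the sheaf on $\cb$ of $\tau$-valued forms of top degree on $O$ that are square integrable locally on $\cb$. It is additive in $\tau$. Suppose that $f:Y\to\overline{O}$ is a generically finite surjective $K$-map from a smooth projective variety. Regular top forms on $Y$ are the same as locally square integrable ones, so the Grauert--Riemenschneider theorem gives
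\begin{equation}\label{gr}
Rf_*\omega_Y=\omega(O,(f_*\bc)|_O).
\end{equation}
Taking for $Y$ a model of $O$, or of the double cover defined by $\tau$, we see that $\omega(\delta)$ is a direct summand of such a sheaf for each parameter $\delta$.

For $\zeta\in\Lambda^+$, the space $H^0(\cb,\omega(\delta)\otimes\cl_{\zeta+\rho})^K$ has dimension at most one, because $O$ is homogeneous. We call $\delta$ {\it $\zeta$-spherical} if this space is non-zero.

\begin{definition}\label{d:a}
Let $\nu\in\Lambda$. Write $-\nu=x\zeta$ with $\zeta\in\Lambda^+$ and $x=s_{i_1}\cdots s_{i_m}\in W^\zeta$. Then $a(\nu)$ is the number of sequences of parameters $\delta_0=(Q,\bc),\delta_1,\ldots,\delta_m$ such that:
\begin{itemize}
\item[(i)] $i_k$ is not a descent of $\delta_{k-1}$, for $1\leq k\leq m$;
\item[(ii)] $\delta_k$ is $\delta_{k-1}$ or one of its $i_k$-successors, for $1\leq k\leq m$;
\item[(iii)] $\delta_m$ is $\zeta$-spherical.
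\end{itemize}
\end{definition}

\begin{remark}
Both numbers can be read off from standard data. We shall not use this in the proofs.

(i) The sheaf $\omega(\delta)$ is the lowest Hodge piece of the intersection complex of $\delta$ \cite{sa}. By Davis and Vilonen \cite[Theorem 1.3]{dv}, lowest $K$-types lie in this piece. Hence $\delta$ is $\zeta$-spherical exactly when the irreducible (or zero) $(\mathfrak{g},K)$-module with Beilinson--Bernstein parameter $\delta$ and infinitesimal character $\zeta$ is non-zero with trivial lowest $K$-type.

(ii) Consider the local system on the dense orbit spanned by the components of the fibres of $Y(Q,x)$. It is obtained from $(Q,\bc)$ letter by letter: a summand is replaced by its successors at an ascent, kept at a descent, and deleted at a neutral letter. This determines the components over $\cb_L$, each of which dominates an orbit of the identity component of $K_L$. Such orbits are obtained from closed ones by the monoid action of \cite{rs}. The generic relative position of two of them is therefore a Demazure product, and this decides whether a pair of components meets $\Gamma(\kappa,u,v)$.
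\end{remark}

\section{Proof of Proposition \ref{atoms}}

Put $\Omega(\delta)=[\omega(\delta)\otimes\cl_\rho]\in\mathsf{K}^K(\cb)$.

\begin{lemma}\label{hecke}
If $i$ is an ascent of $\delta$, then $\Db_i\Omega(\delta)$ is the sum of $\Omega(\delta')$ over the $i$-successors $\delta'$. It equals $-\Omega(\delta)$ if $i$ is a descent, and $0$ if $i$ is neutral.
\end{lemma}
\begin{proof}
One checks on line bundles that $\Db_i\,e^\rho=e^{\rho-\alpha_i}D_i$. By the projective bundle formula this holds on $\mathsf{K}^K(\cb)$. Let $f:Y\to\overline{O}$ be a smooth projective model of $O$ or of its double cover, and put $\tilde\tau=(f_*\bc)|_O$. Thus $\tilde\tau$ is $\bc$ or $\bc\oplus\tau$. By additivity it is enough to compute $\Db_i\Omega(O,\tilde\tau)$. Let $f':Y'=Y\times_{\cb_i}\cb\to\cb$ be the second projection. Since $\omega_{Y'}=\omega_Y\boxtimes\cl_{-\alpha_i}$, we obtain
\[\Db_i\Omega(O,\tilde\tau)=[Rf'_*\omega_{Y'}\otimes\cl_\rho].\]

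For an ascent, $f'$ is generically finite onto $\overline{O'}$, with local system $\pr_i^*\pr_{i*}\tilde\tau$. So (\ref{gr}) gives the result.

Otherwise $f'$ has image $\overline{O}$. Its fibre over a point of $O$ is a smooth curve in which a finite \'etale cover of $\ell\cap O$ is dense. Being homogeneous, $\ell\cap O$ is $\mathbb{P}^1$, $\bc$ or $\bc^*$. So the components of this curve are rational. Let $Y''$ be a smooth equivariant model of the Stein factorization of $f'$. After an equivariant blow-up of $Y'$ we have a morphism $g:Y'\to Y''$ with general fibre $\mathbb{P}^1$. By Koll\'ar \cite[Theorem 2.1, Proposition 7.6]{ko}, the sheaves $R^jg_*\omega_{Y'}$ are torsion free and $R^1g_*\omega_{Y'}=\omega_{Y''}$. Hence $[Rg_*\omega_{Y'}]=-[\omega_{Y''}]$. The local system of $Y''$ on $O$ consists of the summands of $\tilde\tau$ that are trivial on $\ell\cap O$. Now apply (\ref{gr}) to $Y''$.
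\end{proof}

\noindent{\it Proof of Proposition \ref{atoms}.}
We have $\omega_Q=\cl_{-2\rho_c}|_Q$. By the Borel--Weil--Bott theorem for $K$, the number $\chi(\cb,\Omega(Q,\bc)f)^K$ is the constant term of $fe^{\rho_n-\rho_c}\prod_{\alpha\in\Delta_c^+}(1-e^\alpha)$. This equals $\langle f\Phi\rangle$. Take $f=E_{-\nu}=D_{i_1}\cdots D_{i_m}e^\zeta$. By self-adjointness,
\[\langle E_{-\nu}\Phi\rangle=\chi\big(\cb,\ e^\zeta\,D_{i_m}\cdots D_{i_1}\Omega(Q,\bc)\big)^K .\]
By Lemma \ref{hecke}, $D_{i_m}\cdots D_{i_1}\Omega(Q,\bc)$ is the sum of $\Omega(\delta_m)$ over the sequences satisfying (i) and (ii) of Definition \ref{d:a}. The pull-back of the ample bundle $\cl_{\zeta+\rho}$ to a generically finite model is nef and big. So $\omega(\delta_m)\otimes\cl_{\zeta+\rho}$ has no higher cohomology, by (\ref{gr}) and the Kawamata--Viehweg theorem. Hence $\langle E_{-\nu}\Phi\rangle=a(\nu)$. Lemma \ref{duality} now gives
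\begin{equation}\label{weak}
\langle f\Phi\rangle=\sum_\nu a(\nu)\langle fA_\nu\rangle\qquad\text{for all } f\in\bz[\Lambda].
\end{equation}

It remains to compare coefficients. Fix $\gamma\in\Lambda$ and put $f_n=e^{n\rho-\gamma}D_{w_0}e^{n\rho}$. Weyl's formula reads
\[f_n\prod_{\alpha>0}(1-e^\alpha)=\sum_{w\in W}\mathrm{sgn}(w)e^{(n+1)(\rho-w\rho)-\gamma}.\]
So for large $n$, $\langle f_n\Phi\rangle$ is the coefficient of $e^\gamma$ in $\Phi$. When $n\rho-\gamma$ is regular dominant, Proposition \ref{paths} shows that $\langle f_nA_\nu\rangle$ counts the LS-paths $p$ contributing to $A_\nu$ such that $p(1)=\gamma$ and $n\rho-\gamma+p$ stays dominant. This number is non-decreasing in $n$, and its limit is the coefficient of $e^\gamma$ in $A_\nu$. Since $a(\nu)\geq0$, the proposition follows from (\ref{weak}) by monotone convergence.\hfill$\Box$

\section{Proof of Theorem \ref{pairing}}

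We keep the notation $A\subset T\subset B$ of \S\ref{ss:c}. Restrictions and tensor products of complexes are derived.

\subsection{The wonderful compactification}
Let $\sigma_1,\ldots,\sigma_r$ be the distinct non-zero weights $\alpha-\theta\alpha$ with $\alpha$ simple. They form a basis of $\mathfrak{a}^*=\{\gamma\in\Lambda\otimes\br\mid\theta\gamma=-\gamma\}$. The dominant elements of $\mathfrak{a}^*$ form the cone $C=\{\kappa\mid(\kappa,\sigma_i)\geq0\text{ for all }i\}$. For $\kappa\in C$ put
\[J=J(\kappa)=\{j\mid(\kappa,\sigma_j)>0\}.\]
Let $A_J\subset A$ be the identity component of the common kernel of the $\sigma_i$ with $i\notin J$. The group $L$ attached to $\kappa$ is the centralizer of $A_J$. For fixed $J$, the element $\kappa$ is determined by its restriction to the Lie algebra of $A_J$.

Let $H$ be the normalizer of $K$ in $G$; its identity component is $K$. Let $X$ be the wonderful compactification of $G/H$, with base point $o$. We use the following facts from \cite{dp} and \cite{blv}.
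\begin{itemize}
\item $X$ is smooth and projective. Its boundary is a union of smooth divisors $X_1,\ldots,X_r$ with normal crossings, and the open strata are the $G$-orbits.
\item The map $z\cdot o\mapsto(\sigma_i(z))_i$ identifies $A\cdot o$ with $(\bc^*)^r$. It extends to an embedding $\bc^r\subset X$, under which the $X_i$ cut out the coordinate hyperplanes.
\item The set $L\cdot\bc^r$ is locally closed, and $U^-\times L\cdot\bc^r\to X$ is an open embedding, where $U^-$ is the unipotent radical of $P^-$. The variety $X_J=\bigcap_{j\in J}X_j$ fibres equivariantly over $G/P$, with fibre $X_J\cap L\cdot\bc^r$.
\end{itemize}
We note that
\begin{equation}\label{LH}
LH=LK.
\end{equation}
Indeed, for $h\in H$ the dense open sets $P^-K$ and $P^-Kh=P^-hK$ meet, so $H=(P^-\cap H)K$. Also $P^-\cap H\subset L$, by the third fact.

We shall need roots of the divisors $X_i$. For each $J$, the elements of $\mathfrak{a}^*$ that are orthogonal to the $\sigma_i$, $i\notin J$, and integral on $A_J$ form a lattice. Choose $N\geq1$ so that $M=\sum_i\bz\sigma_i/N$ contains all these lattices. Let $S=(\bc^*)^r$, with character group $M$, the $i$-th coordinate being $\sigma_i/N$. Since $M$ contains the characters of $A$, there is a homomorphism $\iota:S\to A$ with $\sigma_i(\iota(s))=s_i^N$. It maps the coordinate subtorus $S_J$ onto $A_J$.

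Let $\bx$ be the variety of triples $(x,e,t)$, where $x\in X$, $t\in\bc^r$, and $e=(e_i)$ consists of non-zero vectors of the lines $\co(X_i)_x$ such that $t_i^Ne_i$ is the value at $x$ of the canonical section. The group $G$ acts on $\bx$, and $S$ acts by $s(x,e,t)=(x,s^{-N}e,st)$. The map $t:\bx\to\bc^r$ is smooth, and $\bx^\circ:=t^{-1}(S)=G/H\times S$. The quotient $\fx=[\bx/S]$ is a smooth proper Deligne--Mumford stack containing $G/H$. For $\gamma\in M$, let $\co(\gamma)$ be the line bundle on $\fx$ whose sections are the functions $\varphi$ with $\varphi(sy)=\gamma(s)\varphi(y)$. Let $\fx_J$ be the substack where $t_j=0$ for all $j\in J$.

The section $t\mapsto(\iota(t)o,t)$ over $S$ extends to $\varepsilon:\bc^r\to\bx$, and
\begin{equation}\label{section}
(\iota(s),s)\cdot\varepsilon(t)=\varepsilon(st).
\end{equation}
It follows that the fibres of $t$ are the $G$-orbits $G\varepsilon(t)$. It also follows that the inverse image of $L\cdot\bc^r$ in $\bx$ is $\Sigma=L\cdot\varepsilon(\bc^r)$. Thus $\Sigma$ is smooth over $\bc^r$, its fibres are $L$-orbits, and $U^-\times\Sigma$ is open in $\bx$.

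Let $\Sigma_J\subset\Sigma$ be the locus where $t_j=0$ for all $j\in J$. Then $[\Sigma_J/S]$ is the fibre of $\fx_J\to G/P$. The torus $\hat{S}=\{(\iota(s),s)\mid s\in S_J\}$ is central in $L\times S$. By (\ref{section}) it fixes $\Sigma_J$ pointwise and contracts $\Sigma$ onto $\Sigma_J$. By the Bia\l ynicki-Birula theorem, the limit map and the functions $t_j$ give an $L\times S$-equivariant isomorphism
\begin{equation}\label{product}
\Sigma\cong\Sigma_J\times\bc^J .
\end{equation}

\subsection{Filtration by growth}
We use the following construction. Let $Z$ be a smooth variety, projective over a dense open subset of a smooth variety $X'$, everything being equivariant under a connected group. Choose an equivariant proper map $f:\bar{Z}\to X'$, with $\bar{Z}$ smooth and containing $Z$ as a dense open subset, and put $\mathcal{E}(Z)=Rf_*\co_{\bar{Z}}$. Any two choices are dominated by a third, so $\mathcal{E}(Z)$ is independent of the choice. Consequently its formation commutes with smooth base change.

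Let $Y$ be a smooth projective $K$-variety with a $K$-map to $\cb^2=\cb\times\cb$. Put $Z_Y=(G\times_KY)\times S$. This is projective over $\bx^\circ\times\cb^2$. We regard $\mathcal{E}_Y=\mathcal{E}(Z_Y)$ as a $G$-equivariant complex on $\fx\times\cb^2$. With $j:G/H\to\fx$ the inclusion, Frobenius reciprocity gives
\begin{equation}\label{frobenius}
H^*(Y,\xi)^K=H^*(\fx\times\cb^2,\ \mathcal{E}_Y\otimes\xi\otimes j_*\co)^G
\end{equation}
for every $G$-equivariant line bundle $\xi$ on $\cb^2$.

For $\gamma\in M$ let $\kappa(\gamma)$ be the point of $C$ nearest to $\gamma$. As in Langlands' combinatorial lemma, $\kappa(\gamma)=\kappa$ if and only if
\[\gamma=\kappa-\sum_{i\notin J(\kappa)}d_i\sigma_i\quad\text{with all }d_i\geq0 .\]
The set $\kappa(M)$ is discrete and contains $\Lambda^+_\theta$. For $\kappa\in\kappa(M)$, let $\gamma_\kappa$ be the unique such $\gamma\in M$ with all $d_i<1/N$. Let
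\[\mathcal{K}_\kappa(Y)\in\mathsf{K}^G(\cb\times G/P\times\cb)\]
be the direct image of the restriction of $\mathcal{E}_Y\otimes\co(\gamma_\kappa)$ to $\fx_J\times\cb^2$.

\begin{lemma}\label{filtration}
One has $\chi(Y,\xi)^K=\sum_{\kappa\in\kappa(M)}\chi(\mathcal{K}_\kappa(Y)\otimes\xi)^G$, with finitely many non-zero terms.
\end{lemma}
\begin{proof}
Suppose that $\gamma-\gamma'$ is a non-negative combination of the $\sigma_i$, and put $\kappa=\kappa(\gamma)$, $\kappa'=\kappa(\gamma')$. Then
\[\|\kappa'\|^2=(\gamma',\kappa')\leq(\gamma,\kappa')\leq(\kappa,\kappa').\]
So either $\|\kappa'\|<\|\kappa\|$ or $\kappa'=\kappa$. List the elements $\kappa_1,\kappa_2,\ldots$ of $\kappa(M)$ by non-decreasing norm. The Laurent monomials $t^{-\gamma}$ with $\kappa(\gamma)\in\{\kappa_1,\ldots,\kappa_n\}$ then span a $\bc[t_1,\ldots,t_r]$-module. The $n$-th successive quotient is generated by $t^{-\gamma_{\kappa_n}}$, with annihilator $(t_j\mid j\in J(\kappa_n))$. Pulling back by the flat map $t$, we obtain an exhaustive $G$-equivariant filtration of $j_*\co$ with quotients $\co(\gamma_\kappa)|_{\fx_J}$.

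By (\ref{frobenius}), it remains to see that almost all quotients contribute no $G$-invariant cohomology. Fix $J$. The torus $\hat{S}$ acts trivially on $\Sigma_J$, so it has finitely many weights on the cohomology sheaves of the direct image of $\mathcal{E}_Y\otimes\xi$ on $\Sigma_J$. Hence the weights of $A_J$ on
\[V=H^*([\Sigma_J/S]\times\cb^2,\ \mathcal{E}_Y\otimes\xi\otimes\co(\gamma_\kappa))\]
differ from $\gamma_\kappa|_{A_J}=\kappa|_{A_J}$ by elements of a fixed finite set. The $G$-invariant cohomology on $G/P$ is computed from $H^*(\mathfrak{u},V)^L$, where $\mathfrak{u}$ is the nilradical of the Lie algebra of $P$. This vanishes unless $\kappa|_{A_J}$, and hence $\kappa$, lies in a finite set.
\end{proof}

\subsection{Expansion along Bruhat strata}
Fix $\kappa\in\kappa(M)$ and write $\gamma=\gamma_\kappa$. Let $\cb(x)\subset\cb^2$ be the $G$-orbit of pairs in relative position $x$. The structure sheaf of its closure is the kernel of the operator $D_x$; it is also the direct image of the structure sheaf of the variety of all galleries of type $x$. Let $I_x\in\mathsf{K}^G(\cb^2)$ be the corresponding kernel of $\Db_x$. For $x,y\in W$ and $h\in\bz[\Lambda]$, define
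\[[x,h,y]\in\mathsf{K}^G(\cb\times G/P\times\cb)\]
as the direct image from $\cb^3$ of the product of $I_x$ on the first two factors, $h$ on the middle factor, and $I_y$ on the last two. Then
\begin{equation}\label{evaluate}
\chi\big([x,h,y]\otimes(f\boxtimes g)\big)^G=\langle f\cdot\Db_x(h\Db_yg)\rangle .
\end{equation}
Let $b\supset T$ be the Borel subgroup opposite to $B$, and let $b'=(B\cap L)U^-$. These are opposite points of $\cb_L$.

\begin{lemma}\label{expansion}
One has $\mathcal{K}_\kappa(Q\times Q')=\sum_{u\in W,\,v\in{}^\kappa W}[u,h_{u,v},v]$. Here $h_{u,v}$ is the $T$-equivariant Euler characteristic of $\mathcal{E}_Y\otimes\co(\gamma)$ on $[\Sigma_J/S]\times\{(b,b')\}$, with
\[Y=Y(Q,uw_0)\times Y(Q',v^{-1}w_\kappa w_0).\]
\end{lemma}
\begin{proof}
Given $(b_1,P',b_2)\in\cb\times G/P\times\cb$, there is a unique Borel subgroup $b_0\subset P'$ such that the position $v$ of $(b_0,b_2)$ lies in ${}^\kappa W$. Let $u$ be the position of $(b_1,b_0)$. The pairs $(u,v)$ index a stratification whose strata $\cb(u)\times_\cb\cb(v)$ are bundles of affine spaces over the middle $\cb$. The class $[u,h,v]$ is supported on the closure of its stratum and restricts to $h$ on the stratum. By the localization sequence and homotopy invariance \cite[Ch. 5]{cg}, these classes span. So an expansion with some coefficients $h_{u,v}\in\bz[\Lambda]$ exists.

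Fix $u,v$. Convolve on the left with the kernel of $D_{w_0u^{-1}}$ and on the right with the kernel of $D_{v^{-1}w_\kappa w_0}$. Then restrict to the open stratum, which has index $(w_0,w_\kappa w_0)$. A class $[x,h,y]$ restricts to zero if $y\notin W_\kappa w_0$, and also if $y=w_\kappa w_0$ and $x\neq w_0$. Apply Lemma \ref{extract} with $\eta$ regular on the left, and its mirror image with $\eta=\kappa$ on the right. It shows that the result is $h_{u,v}$. This is the character of the fibre at the $T$-fixed point $(b,P,b')$, for which $b_0=B$.

On the other hand, attaching galleries to a smooth model of $Z_{Q\times Q'}$ gives a smooth model of $Z_Y$. So the convolution equals $\mathcal{K}_\kappa(Y)$. Its fibre at $(b,P,b')$ is the stated Euler characteristic, by base change.
\end{proof}

\subsection{Restriction to the slice}
Write the variety $Y$ of Lemma \ref{expansion} as $Y_1\times Y_2$. Let $F\subset Y$ be the inverse image of $\cb_L^2$; it is smooth by Lemma \ref{unirational}. By (\ref{LH}), the part of $Z_Y$ over $\Sigma\times\cb_L^2$ is
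\[Z_L=(L\times_{K_L}F)\times S .\]
The subvariety $\Sigma\times\cb_L^2$ is not in general position, so the next lemma is not formal. It is here that we use the fact that $Y$ is a product.

\begin{lemma}\label{slice}
The restriction of $\mathcal{E}_Y$ to $\Sigma\times\cb_L^2$ is $\mathcal{E}(Z_L)$, equivariantly under $L\times S$.
\end{lemma}
\begin{proof}
Since $t$ is smooth and its fibres are $G$-orbits, the stabilizers $G_y$, $y\in\bx$, form a smooth group scheme. Their identity components $G_y^0$ form an open subscheme. Hence
\[\mathcal{M}=\{(g,y,k,b_1,b_2)\mid g\in G,\ y\in\Sigma,\ k\in G_y^0,\ b_1,b_2\in\cb_L\}\]
is smooth over $\Sigma\times\cb_L^2$ via the map $\psi_1=(y,b_1,b_2)$. Define
\[\psi_2:\mathcal{M}\to\bx\times\cb^2,\qquad\psi_2=(gy,\ gb_1,\ gkb_2).\]
This map is also smooth. Both sides are smooth over $\bc^r$, so we may check this on a fibre of $t$, where $G$ acts transitively. The orbit $P^-y$ is open in $Gy$, so $G_y^0\times\cb_L\to\cb$ is a submersion. Varying $g$ and $k$ by $G_y^0$ moves the two flags independently, which proves the assertion.

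We have $G\times_KY=(G\times_KY_1)\times_{G/K}(G\times_KY_2)$. For $y\in\bx^\circ$, the group $G_y^0$ fixes each of the finitely many points of $G/K$ over the image of $y$ in $G/H$. Therefore $(z_1,z_2)\mapsto(gz_1,gkz_2)$ defines an isomorphism $\psi_1^*Z_L\cong\psi_2^*Z_Y$ over $\mathcal{M}$. By smooth base change, $\psi_1^*\mathcal{E}(Z_L)=\psi_2^*\mathcal{E}_Y$. All of this is equivariant under $L\times S$, with $L$ acting on $g$ and $k$ by conjugation. Now restrict to the section $g=k=1$.
\end{proof}

\begin{lemma}\label{count}
One has $h_{u,v}=c(\kappa,u,v)e^\kappa$ if $\kappa\in\Lambda$, and $h_{u,v}=0$ otherwise.
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma(\kappa,u,v)$, and let $\tilde\Gamma$ be the variety of $(l,y)\in L\times\Gamma$ such that $l$ carries the ends of $y$ to $(b,b')$. It is a principal $T$-bundle over $\Gamma$. The part of $Z_L$ over $(b,b')$ is $(\tilde\Gamma/K_L)\times S$. The $L$-orbit of $(b,b')$ is open in $\cb_L^2$. So Lemma \ref{slice} shows that $\mathcal{E}_Y$ restricts on $\Sigma\times\{(b,b')\}$ to $\mathcal{E}((\tilde\Gamma/K_L)\times S)$.

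Let $Z$ be the quotient of $(\tilde\Gamma/K_L)\times S$ by the free action of $\hat{S}$. Compatibly with (\ref{product}), we have $(\tilde\Gamma/K_L)\times S=Z\times S_J$. Choose a smooth $T\times S$-equivariant model $\bar{Z}$ of $Z$, proper over $\Sigma_J$. We may then use $\bar{Z}\times\bc^J$ as a model over $\Sigma$. Hence $h_{u,v}$ is the $T$-equivariant Euler characteristic of $\co(\gamma)$ on the smooth proper Deligne--Mumford stack $\mathcal{Z}=[\bar{Z}/S]$. This stack contains $[(\tilde\Gamma/K_L)/S_J]$ as a dense open substack.

Since $\hat{S}$ acts trivially on $\bar{Z}$, the element $\iota(s)$, $s\in S_J$, acts on the cohomology by $\gamma(s)$. So the cohomology vanishes unless $\kappa$ is integral on $A_J$. Assume that it is. Then $\kappa\in M$ by the choice of $N$, and so $\gamma=\kappa$.

Choose $m\geq1$ such that $m\kappa$ is a character of $L$ trivial on $L\cap H$. The formula $\varphi(l\varepsilon(t))=(m\kappa)(l)^{-1}$ defines a function on $\Sigma\cap\bx^\circ$. It extends to a nowhere vanishing function on $\Sigma$, because $L\times\bc^r\to\Sigma$ is smooth and surjective. By (\ref{section}), $\varphi$ is $\hat{S}$-invariant and trivializes $\co(m\kappa)$. Thus $\co(\kappa)$ is a torsion line bundle on $\mathcal{Z}$. Its cohomology is a summand of $H^*(\tilde{\mathcal{Z}},\co)$, where $\tilde{\mathcal{Z}}$ is the \'etale cover obtained by extracting an $m$-th root of $\varphi$.

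Let $\tilde{L}$ be the identity component of the group $\{(l,z)\in L\times\bc^*\mid z^m=(m\kappa)(l)^{-1}\}$. Each component of $\tilde{\mathcal{Z}}$ is dominated by a component of $\tilde\Gamma\times_L\tilde{L}$. The latter variety is a principal bundle over $\Gamma$ under a maximal torus of $\tilde{L}$, so its components are unirational. The coarse space of $\tilde{\mathcal{Z}}$ has quotient singularities, which are rational. Therefore $H^{i}(\tilde{\mathcal{Z}},\co)=0$ for $i>0$.

It remains to compute $H^0(\mathcal{Z},\co(\kappa))$. The components of $\mathcal{Z}$ correspond to those of $\tilde\Gamma/K_L$, that is, to the $K_L$-orbits of components of $\Gamma$. A component contributes one dimension if $(m\kappa)(l)^{-1}$ has an $m$-th root on it, and nothing otherwise. (Such a root extends to the boundary by normality.) If a root exists, then restriction to a $T$-orbit in $\tilde\Gamma$ shows that $\kappa\in\Lambda$. In that case the roots on a component of $\tilde\Gamma$ are constant multiples of $\kappa(l)^{-1}$. This function has $T$-weight $\kappa$. It descends to the quotient by $K_L$ exactly when $\kappa$ is trivial on the stabilizer of the component.
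\end{proof}

\noindent{\it Proof of Theorem \ref{pairing}.}
By linearity we may assume that $\xi=f\boxtimes g$ is a line bundle. Apply Lemma \ref{filtration} to $Q\times Q'$. By Lemmas \ref{expansion} and \ref{count}, $\mathcal{K}_\kappa(Q\times Q')$ is $\sum_{u,v}c(\kappa,u,v)[u,e^\kappa,v]$ for $\kappa\in\Lambda_\theta^+$, and is zero for the other $\kappa$. Now use (\ref{evaluate}). Each bracket equals $\langle e^\kappa\,\Db_{u^{-1}}f\cdot\Db_vg\rangle$, which vanishes for all but finitely many $\kappa$.\hfill$\Box$

\section{Proof of Theorem \ref{main}}

Write $\Phi=\sum_\gamma\Phi_\gamma e^\gamma$. By the Borel--Weil--Bott theorem, (\ref{blattner}) says that $m(\lambda,\mu)$ is the multiplicity of $V_\mu$ in $\sum_\gamma\Phi_\gamma\,\chi(Q,e^{\lambda+\gamma})$. Only the finitely many $\gamma$ with
\begin{equation}\label{support}
\lambda+\gamma+\rho_c\in W_K(\mu+\rho_c)
\end{equation}
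contribute. By the choice of $Q'$, the module $\chi(Q',e^{\mu^*})$ is the dual of $V_\mu$. Hence Proposition \ref{atoms} and Theorem \ref{pairing} give
\begin{align*}
m(\lambda,\mu)&=\sum_\nu a(\nu)\,\chi\big(Q\times Q',\ e^\lambda A_\nu\boxtimes e^{\mu^*}\big)^K\\
&=\sum_\nu\sum_{\kappa,u,v}a(\nu)\,c(\kappa,u,v)\,\big\langle A_\nu\cdot e^\lambda\Db_u(e^\kappa\Db_ve^{\mu^*})\big\rangle .
\end{align*}
Write $\nu=w^{-1}\eta$ with $\eta\in\Lambda^+$ and $w\in{}^\eta W$. By self-adjointness, the last bracket is the multiplicity of the trivial character in
\[D_{w_0}e^\eta\Db_we^\lambda\Db_ue^\kappa\Db_ve^{\mu^*}.\]
Since $\lambda$ is regular, ${}^\lambda W=W$. So Proposition \ref{paths} applies, and the bracket is the number of closed dominant paths of shapes $\eta,\lambda,\kappa,\mu^*$ and type $(w,u,v)$. By (\ref{recursion}), every type lies in ${}^\eta W\times W\times{}^\kappa W$. This proves the formula.

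Now consider a non-zero term. Since $a(\nu)>0$, the monomial $e^\nu$ occurs in $\Phi$, so $\nu\geq\rho_n-\rho_c$. All terms are non-negative, so the total contribution of $\nu$ is non-zero. Hence some weight $\gamma$ of $A_\nu$ satisfies (\ref{support}), and $\nu\leq\gamma\leq\mu-\lambda$. Finally, a closed dominant path gives an invariant in the tensor product of the four irreducible $G$-modules. So $-\kappa$ is a weight of the product of the other three, and $\|\kappa\|\leq\|\eta\|+\|\lambda\|+\|\mu\|$.\hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{levi}.}
The space of $\pi_\lambda$ is the Hilbert direct sum of its $K_0$-types. By Littelmann's branching rule \cite{li94}, the multiplicity of the given $L_0$-type in $V_\mu$ is the number of $L_0$-dominant LS-paths of $K$ of shape $\mu$ ending at $\xi$. Multiply by $m(\lambda,\mu)$, sum over $\mu$, and apply Theorem \ref{main}.\hfill$\Box$

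\section{Appendix: Two examples}

\subsection{The group $SL(2,\br)$}
Here $\Lambda=\bz$, the positive root is $2$, and $W=\{e,s\}$. There are two closed orbits, both points, and an open orbit $O$. The only successor of $(Q,\bc)$ is $(O,\bc)$. An invariant section of $\omega_O\otimes\cl_{\zeta+1}$ exists for odd $\zeta$, namely $(xy)^{(\zeta-1)/2}$, and it is regular. The parameter $(Q,\bc)$ is never spherical. So $a(\nu)=1$ for odd $\nu>0$, and $a(\nu)=0$ otherwise.

The non-zero values of $c$ are $c(\kappa,e,e)=1$ for even $\kappa\geq0$, and $c(0,s,e)=1$ when $Q'\neq Q$. For $\mu\neq0$ the latter condition means $\mu>0$. There is no closed dominant path of type $(e,e,e)$. A closed dominant path of type $(e,s,e)$ with $\kappa=0$ goes up by $\eta$, up by $\lambda$, and straight down by $\mu^*$. We recover the $K_0$-types $\lambda+1,\lambda+3,\ldots$, each with multiplicity one.

\subsection{The group $SU(2,1)$}
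Take the discrete series for which both simple roots are non-compact. There are six orbits and all local systems are trivial. Definition \ref{d:a} gives $a(\nu)=1$ for $\nu=0,\ k\rho,\ k\alpha_1,\ k\alpha_2$ with $k\geq1$, and $a(\nu)=0$ otherwise. One has $A_{k\alpha_1}=\sum_{0\leq j<k}e^{k\alpha_1+j\alpha_2}$, and similarly for $\alpha_2$. So Proposition \ref{atoms} is the partition of the quadrant spanned by $\alpha_1,\alpha_2$ into the points of the diagonal and the segments on its two sides.

Here $\Lambda_\theta^+=\bz_{\geq0}\,\rho$, and all values of $c$ are $0$ or $1$. One has $c(0,u,e)=1$ exactly when $u$ is at most the generic relative position of $Q$ and $Q'$. For $k\geq1$, one has $c(k\rho,u,v)=1$ exactly when $u\in\{e,s_1,s_2\}$ and $v$ belongs to the following set: $\{e,s_1,s_2\}$ if $Q'=Q$, and $\{e,s_i\}$ if the simple root $\alpha_i$ is compact for $Q'$.

\end{document}
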